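\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dual}{\widehat{G}}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\begin{document}

\title{Reconstructing necklaces and crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite subset of an abelian group.
The \textit{$k$-deck} of $A$ records how many translates of each pattern of at most $k$ points lie in $A$.
It is known that the $6$-deck determines every subset of a finite cyclic group up to translation, and that the $3$-deck in general does not.
We prove that the $4$-deck always suffices, which settles the reconstruction problem for necklaces of even length.
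We also solve the corresponding problem in every dimension: a periodic set of atoms in $\R^d$ is determined by its correlations of order $2d+2$, and this order is best possible.
As an application, we show that a finite subset of the plane is determined up to rigid motion by its subsets of at most $7$ points, improving the bound $18$ of Pebody, Radcliffe, and Scott.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

For a finite subset $A$ of an abelian group $G$, its \textit{$k$-deck} is the function that sends $(v_1,\ldots,v_k)\in G^k$ to the number of $x\in G$ for which $x+v_1,\ldots,x+v_k$ all lie in $A$.
The $v_j$ may be repeated, so the $k$-deck determines the $j$-deck for each $j\leq k$.
The \textit{reconstruction number} $r(G)$ is the least $k$ such that any two finite subsets of $G$ with the same $k$-deck are translates of one another.
We write $\Z_n$ for the cyclic group of order $n$.

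Decks arise in three related problems:
\begin{enumerate}[\quad1.]
\item\label{probN} The necklace problem (determine $r(\Z_n)$).
\item\label{probC} The crystal problem (find the order of the correlations needed to determine a periodic set of atoms in $\R^d$).
\item\label{probP} The planar problem (find the size of the subsets needed to determine a finite set in the plane, when each is given only up to rigid motion).
\end{enumerate}
Problem~\ref{probN} was studied by Alon, Caro, Krasikov, and Roditty \cite{ACKR}, who obtained a logarithmic upper bound, and by Radcliffe and Scott \cite{RS}, who obtained a bound in terms of the number of prime factors of $n$.
Problem~\ref{probC} has its origin in X-ray diffraction, which measures only the correlations of order $2$.
Patterson \cite{Patterson} gave many examples of distinct structures that share these, and Gr\"unbaum and Moore \cite{GM} took up the higher orders.
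Problem~\ref{probP} was considered by Pebody, Radcliffe, and Scott \cite{PRS}, who showed that subsets of at most $18$ points suffice.

The $3$-deck is not enough in general.
For example, in $\Z_{12}$ let
\begin{equation}\label{eqnTwelve}
A=\{0,3,4,5,7,8\}, \qquad B=\{0,1,3,4,5,8\}.
\end{equation}
Since $B=8-A$, these sets have the same $2$-deck.
Each is carried to its complement by adding $6$, so the triple correlations of $2\cdot1_A-1$ and $2\cdot1_B-1$ vanish, and it follows that the $3$-decks agree as well.
However, $A$ contains a translate of $\{0,1,2,4\}$ and $B$ does not.

The best general upper bounds known to us are proved for multisets.
Gr\"unbaum and Moore \cite{GM} showed that correlations of order at most $6$ determine a function on $\Z_n$ with rational values, and that order $4$ suffices when $n$ is odd.
Pebody \cite{Pebody04} evaluated the multiset reconstruction number of every finite abelian group, and later \cite{Pebody07} determined $r(\Z_n)$ for odd $n$.
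Keleti and Kolountzakis \cite{KK} proved that $r(\Z_n)\leq3$ if and only if $n$ belongs to the set $\mathcal{N}$ consisting of the powers of odd primes, the products of at most three odd primes (not necessarily distinct), and the numbers $2$, $4$, $6$, $8$, $10$.
For a general even $n\geq12$, these results leave the three possibilities $4$, $5$, and $6$.
The value $6$ does occur for multisets, so any improvement must use the fact that an indicator function takes only two values.

Our way of using this fact comes from the work of Hare and Mossinghoff \cite{HM} on Reinhardt polygons.
They use a theorem of de Bruijn to write a multiple of a cyclotomic polynomial as a sum of periodic pieces.
They then show that restrictions on the coefficients can force such a decomposition to be trivial, and they build nontrivial examples by superposing pieces with different periods.
In this article, we apply the first of these ideas to bound reconstruction numbers from above, and the second to bound them from below.

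The upper bound allows several kinds of beads or atoms.
A \textit{configuration} in $G$ is a tuple $A=(A_1,\ldots,A_m)$ of finite subsets of $G$.
Its $k$-deck records, for all indices $i_1,\ldots,i_k$ and all $v_1,\ldots,v_k\in G$, the number of $x\in G$ such that $x+v_j\in A_{i_j}$ for every $j$.
Its translates are the configurations $(A_1+t,\ldots,A_m+t)$.

\begin{thm}\label{thmUpper}
Let $d\geq1$, and let $G$ be an abelian group in which every finite subgroup can be generated by $d$ elements.
Then two configurations in $G$ with the same $(2d+2)$-deck are translates of one another.
In particular, $r(G)\leq2d+2$.
\end{thm}

Combining the case $d=1$ with the theorem of Keleti and Kolountzakis, we obtain
\[
r(\Z_n)=4 \qquad\textrm{for every $n\notin\mathcal{N}$},
\]
and in particular for every even $n\geq12$.
For sets in finite groups of odd order, the bound in Theorem~\ref{thmUpper} is covered by the multiset result of \cite{Pebody04}, so the main new case is that of even order.
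Section~\ref{secUpper} gives the proof.

\begin{thm}\label{thmLower}
Suppose that $d\geq2$ and $n$ has at least three distinct prime divisors, or that $d=1$ and $n$ has at least four.
Then $r(\Z_n^d)=2d+2$.
\end{thm}

The lower bound here comes from an explicit construction, which appears in Section~\ref{secLower}.
The case $d=1$ was known \cite{GM,KK}, apart from the upper bound for even $n$.

A \textit{crystal} in $\R^d$ is a tuple $(A_1,\ldots,A_m)$ of sets, each a finite union of cosets of one lattice of rank $d$.
Its \textit{correlations of order $k$} are the densities, in points per unit volume, of the sets $\{x : x+v_j\in A_{i_j}\textrm{ for }1\leq j\leq k\}$.
The atoms may have arbitrary real coordinates, and the lattice is not assumed to be known.
The first two theorems lead to a solution of Problem~\ref{probC}.

\begin{thm}\label{thmCrystal}
Two crystals in $\R^d$ with the same correlations of order $2d+2$ are translates of one another.
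For every $d\geq1$, there are two crystals in $\R^d$, with one kind of atom, that have the same correlations of order $2d+1$ and are not translates.
\end{thm}

Thus order $8$ is necessary and sufficient in three dimensions.
For Problem~\ref{probP}, a \textit{rigid motion} is an isometry that preserves orientation.

\begin{thm}\label{thmPlane}
Let $A$ and $B$ be finite subsets of the plane.
Suppose that there is a bijection from the subsets of $A$ with at most $7$ points to those of $B$ that sends each subset to its image under some rigid motion.
Then $B$ is the image of $A$ under a rigid motion.
\end{thm}

We do not claim that $7$ is optimal; placing the sets \eqref{eqnTwelve} on a circle shows that it cannot be replaced by $3$.
Theorems~\ref{thmCrystal} and~\ref{thmPlane} are also proved in Section~\ref{secLower}.

Section~\ref{secExamples} displays an instance of our construction, and shows that the restriction to sets is essential.
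As soon as points of multiplicity $2$ are allowed, the order $2d+2$ must be raised to at least $3d+3$.

\section{Proof of Theorem~\ref{thmUpper}}\label{secUpper}

By de Bruijn's theorem \cite{deBruijn}, an integer polynomial divisible by the cyclotomic polynomial $\Phi_n(z)$ is congruent modulo $z^n-1$ to a sum of integer polynomials whose coefficient sequences have periods $n/p$, where $p$ runs over the prime divisors of $n$.
This is the decomposition used in \cite{HM}.
We need a simpler relative of it, which holds in any finite abelian group and controls denominators at just one prime.

Let $G$ be an abelian group of order $n$.
We write its dual group $\dual$ additively, denote the value of $\xi\in\dual$ at $x\in G$ by $\langle\xi,x\rangle$, and set $\hat f(\xi)=\sum_x f(x)\overline{\langle\xi,x\rangle}$.
For a prime $p$, write $\dual=\dual_p\oplus\dual_{p'}$, where $\dual_p$ is the Sylow $p$-subgroup, and write $\xi=\xi_p+\xi_{p'}$ accordingly.
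We say that $E\subseteq\dual$ is \textit{stable} if $uE=E$ for every integer $u$ prime to $n$.
If $E\subseteq\dual_{p'}$, let $P_Ef$ be the function whose Fourier transform equals $\hat f(\xi)$ when $\xi_{p'}\in E$, and equals $0$ otherwise.

\begin{lem}\label{lemDecomp}
Let $E\subseteq\dual_{p'}$ be stable.
Then there are integers $c_H$, indexed by the subgroups $H$ of $G$ of order prime to $p$, such that
\[
P_Ef(x)=\sum_H\frac{c_H}{|H|}\sum_{h\in H}f(x+h)
\]
for every $f$.
In particular, if $f$ has integer values, then each value of $P_Ef$ is a rational number whose denominator is prime to $p$.
\end{lem}

\begin{proof}
A stable set is a disjoint union of sets, each consisting of all generators of a cyclic group $C$.
The indicator function of such a set is $\sum_{t\mid|C|}\mu(t)1_{tC}$, where $\mu$ is the M\"obius function.
We may therefore write $1_E$ as an integer combination of functions $1_D$, with $D$ a subgroup of $\dual_{p'}$.
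The annihilator $H\subseteq G$ of $\dual_p\oplus D$ has order $|\dual_{p'}|/|D|$, which is prime to $p$, and averaging $f$ over the cosets of $H$ multiplies $\hat f$ by the indicator function of $\dual_p\oplus D$.
\end{proof}

The main work is to treat finite groups.

\begin{prop}\label{propFinite}
Let $G$ be a finite abelian group generated by $d\geq1$ elements.
If two configurations $A$ and $B$ in $G$ have the same $(2d+2)$-deck, then they are translates.
\end{prop}

Theorem~\ref{thmUpper} follows from this by a routine reduction.
Let $X=\bigcup A_i$ and $Y=\bigcup B_i$, which we may assume to be nonempty.
The group that they generate has the form $\Z^a\times F$, where $F$ is finite and generated by $d$ elements.
Choose a homomorphism $\pi:\Z^a\times F\to\Z_N\times F$ that is injective on the finite set $X\cup(X+Y-X)$, where $N$ is a large prime not dividing $|F|$.
For this it is enough to apply a suitable linear form $\Z^a\to\Z$ and then reduce modulo $N$.
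The group $\Z_N\times F$ is generated by $d$ elements.
The $k$-deck of $A$ carries the same information as the multisets of vectors $(a_2-a_1,\ldots,a_k-a_1)$ with $a_j\in A_{i_j}$, so $\pi(A)$ and $\pi(B)$ have the same $(2d+2)$-deck.
By the proposition they differ by a translation, which must be $\pi(y-x)$ for some $x\in X$ and $y\in Y$.
Both $B_i$ and $A_i+y-x$ lie in $X+Y-X$, where $\pi$ is injective, so $B_i=A_i+y-x$ for each $i$.

We now fix $G$, $A$, and $B$ as in the proposition, with $A$ and $B$ not entirely empty, and let $f_i=1_{A_i}$ and $g_i=1_{B_i}$.
We begin with the standard Fourier description of decks, which underlies \cite{GM,KK,Pebody04,RS}.
Taking the Fourier transform of the $j$-deck in the variables $v_1,\ldots,v_j$ shows that, for $j\leq2d+2$,
\begin{equation}\label{eqnProducts}
\hat f_{i_1}(\xi_1)\cdots\hat f_{i_j}(\xi_j)=\hat g_{i_1}(\xi_1)\cdots\hat g_{i_j}(\xi_j)
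\quad\textrm{whenever } \xi_1+\cdots+\xi_j=0.
\end{equation}
Let $\Omega$ be the set of $\xi$ for which some $\hat f_i(\xi)$ is nonzero.
By the case $j=2$, every $\hat g_i$ vanishes outside $\Omega$, and there is a single function $\psi$ on $\Omega$, of modulus $1$, with
\[
\hat g_i(\xi)=\psi(\xi)\hat f_i(\xi) \quad\textrm{for all $i$ and all $\xi\in\Omega$}.
\]
We have $\psi(-\xi)=\overline{\psi(\xi)}$, and \eqref{eqnProducts} gives
\begin{equation}\label{eqnPsi}
\psi(\xi_1)\cdots\psi(\xi_j)=1
\quad\textrm{if } \xi_1,\ldots,\xi_j\in\Omega,\ \xi_1+\cdots+\xi_j=0,\ j\leq2d+2.
\end{equation}
If $u$ is prime to $n$, then $\hat f_i(u\xi)$ is a Galois conjugate of $\hat f_i(\xi)$, so $\Omega$ is stable.
By the Chinese remainder theorem, it follows that
\begin{equation}\label{eqnLocal}
u\xi_p+\xi_{p'}\in\Omega \quad\textrm{if $\xi\in\Omega$ and $p\nmid u$}.
\end{equation}
By replacing $B$ with a translate, we may divide $\psi$ by any character of $\dual$.
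Recall also that a character of a subgroup of $\dual$ always extends to $\dual$.

Since $2d+2\geq4$, we see from \eqref{eqnPsi} that
\[
\Psi(\xi-\eta)=\psi(\xi)/\psi(\eta) \qquad (\xi,\eta\in\Omega)
\]
is a well-defined function on $\Omega-\Omega$.
It satisfies $\Psi(-\lambda)=\Psi(\lambda)^{-1}$, and
\begin{equation}\label{eqnBigPsi}
\Psi(\lambda_1)\cdots\Psi(\lambda_j)=1
\quad\textrm{if } \lambda_1+\cdots+\lambda_j=0,\ j\leq d+1.
\end{equation}

The proof of the proposition uses three more lemmas.
The first is needed only for $d=1$, and it is one of two places where we use that $f_i$ takes just the values $0$ and $1$.

\begin{lem}\label{lemThree}
Suppose that $G$ is cyclic, and that the group $T$ generated by $\{\xi_3:\xi\in\Omega\}$ is nontrivial.
Then there exist $\xi,\eta\in\Omega$ with $\xi_{3'}=\eta_{3'}$, $\xi_3\notin3T$, and $\eta_3\in3T$.
\end{lem}

\begin{proof}
Since $T/3T$ has order $3$, we may choose $a\in G$ so that the character $\langle\cdot,a\rangle$ is trivial on $\dual_{3'}$ and has kernel $3T$ on $T$.
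For $\xi\in\Omega$, the number $\langle\xi,a\rangle$ is then a cube root of unity, and it equals $1$ exactly when $\xi_3\in3T$.
Let
\[
E=\{\xi_{3'} : \xi\in\Omega,\ \xi_3\notin3T\},
\]
which is a stable set.
If the statement fails, then an element $\xi$ of $\Omega$ has $\xi_{3'}\in E$ exactly when $\langle\xi,a\rangle\neq1$.
Comparing Fourier transforms, we find that
\[
f_i(x)+f_i(x+a)+f_i(x+2a)=3\bigl(f_i(x)-P_Ef_i(x)\bigr).
\]
By Lemma~\ref{lemDecomp}, the integer on the left is divisible by $3$.
Its three terms lie in $\{0,1\}$, so they are equal.
Every $f_i$ thus has period $a$, and hence $\langle\xi,a\rangle=1$ for all $\xi\in\Omega$.
Then $T=3T$, which is impossible.
\end{proof}

\begin{lem}\label{lemSigns}
After $B$ is replaced by a translate, $\psi$ takes only the values $\pm1$, and $\psi(u\xi)=\psi(\xi)$ for all $\xi\in\Omega$ and all $u$ prime to $n$.
\end{lem}

\begin{proof}
Fix a prime $p\mid n$.
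For $\xi\in\Omega$, let $C_p(\xi)$ be the cyclic group generated by $\xi_p$ if $p$ is odd, and by $2\xi_2$ if $p=2$.
In either case, $C_p(\xi)$ is the set of elements $(u-v)\xi_p$ with $p\nmid uv$, so $C_p(\xi)\subseteq\Omega-\Omega$ by \eqref{eqnLocal}.
Let $L_p$ be the union of the groups $C_p(\xi)$.
We claim that $\Psi$ agrees on $L_p$ with a character of $\dual_p$.

Suppose first that $d\geq2$.
By \eqref{eqnBigPsi} with $j=3$, the function $\Psi$ is a homomorphism on each $C_p(\xi)$.
The group $M$ generated by $L_p$ has $\dim M/pM\leq d$.
A subset that spans $M/pM$ generates $M$, so we may select generators $\lambda_1,\ldots,\lambda_e\in L_p$ of $M$ with $e\leq d$.
Define
\[
\chi\Bigl(\sum_{l=1}^e a_l\lambda_l\Bigr)=\prod_{l=1}^e\Psi(\lambda_l)^{a_l}=\prod_{l=1}^e\Psi(a_l\lambda_l).
\]
If $\sum a_l\lambda_l=0$, then the last product is $1$ by \eqref{eqnBigPsi}, so $\chi$ is a well-defined character of $M$.
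If $\lambda=\sum a_l\lambda_l$ lies in $L_p$, then \eqref{eqnBigPsi} with $e+1$ terms gives $\Psi(\lambda)=\chi(\lambda)$.
Extending $\chi$ to $\dual_p$ proves the claim in this case.

Suppose next that $d=1$, so that $\dual$ is cyclic.
Let $T$ be the group generated by all $\xi_p$ with $\xi\in\Omega$; we may assume that $T\neq0$.
The subgroups of $T$ form a chain, so $L_p=T$ if $p$ is odd, and $L_2=2T$.
Let $\lambda,\lambda'\in L_p$.
It suffices to find $\omega$ such that
\begin{equation}\label{eqnTriple}
\omega,\ \omega+\lambda,\ \omega+\lambda+\lambda'\in\Omega,
\end{equation}
for then $\Psi(\lambda+\lambda')=\Psi(\lambda)\Psi(\lambda')$ by the definition of $\Psi$.
Choose $\xi\in\Omega$ with $\xi_p\notin pT$; if $p=3$, choose it together with $\eta$ as in Lemma~\ref{lemThree}.
By \eqref{eqnLocal}, the set $U=\xi_{p'}+(T\setminus pT)$ is contained in $\Omega$.
If the residues of $0$, $\lambda$, and $\lambda+\lambda'$ do not exhaust $T/pT\cong\Z_p$, then we can choose $\omega$ so that all three points in \eqref{eqnTriple} lie in $U$.
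This is always so when $p\geq5$, and also when $p=2$, since then $\lambda,\lambda'\in2T$.
In the remaining case, $p=3$ and neither $\lambda$ nor $\lambda+\lambda'$ lies in $3T$.
Here we take $\omega=\eta$, which lies in $\Omega$, and the other two points lie in $U$.
The claim follows.

Let $\chi_p$ be the character obtained for the prime $p$, and translate $B$ so as to divide $\psi(\xi)$ by $\prod_p\chi_p(\xi_p)$.
Then $\Psi=1$ on every $L_p$.
If $p\nmid u$, then $(u-1)\xi_p\in C_p(\xi)$, and hence $\psi(u\xi_p+\xi_{p'})=\psi(\xi)$.
Changing one primary component at a time, we obtain $\psi(u\xi)=\psi(\xi)$ for every $u$ prime to $n$.
The choice $u=-1$ shows that $\psi$ is real, so $\psi=\pm1$.
\end{proof}

The signs that remain are the source of the long relations required for multisets.
We do not try to remove them directly.
We only arrange that they do not depend on the $2$-primary component, and this can be done with relations of length $2d+2$.

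\begin{lem}\label{lemTwo}
After a further translation of $B$, the conclusion of Lemma~\ref{lemSigns} still holds, and $\psi(\xi)=\psi(\eta)$ whenever $\xi,\eta\in\Omega$ and $\xi_{2'}=\eta_{2'}$.
\end{lem}

\begin{proof}
Let $T$ be the group generated by $\{\xi_2:\xi\in\Omega\}$, and let $V=T/2T$, a vector space of dimension at most $d$ over $\Z_2$.
By a \textit{pair} we mean an element $(\xi,\eta)$ of $\Omega^2$ with $\xi_{2'}=\eta_{2'}$.
Its \textit{vector} is the image of $\xi-\eta\in T$ in $V$, and its \textit{sign} is $\psi(\xi)\psi(\eta)$.

Let $j\geq0$, and suppose that the pairs $(\xi^{(i)},\eta^{(i)})$, for $0\leq i\leq j$, have vectors with sum zero, those with $i\geq1$ being linearly independent.
We claim that the product of their signs is $1$.
The $2$-primary components of the $\xi^{(i)}$ and $\eta^{(i)}$ span a subspace of $V$ of dimension at least $j$.
We may therefore select $\theta^{(1)},\ldots,\theta^{(e)}\in\Omega$, with $e\leq d-j$, so that the elements $\xi^{(i)}_2$, $\eta^{(i)}_2$, and $\theta^{(l)}_2$ together span $V$, and hence generate $T$.
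Since the vectors sum to zero, there are integers $a_i$, $b_i$, and $c_l$ with
\begin{equation}\label{eqnDouble}
\sum_{i=0}^j\bigl(\xi^{(i)}-\eta^{(i)}\bigr)
=2\sum_{i=0}^j\bigl(a_i\xi^{(i)}_2-b_i\eta^{(i)}_2\bigr)+2\sum_{l=1}^e c_l\theta^{(l)}_2.
\end{equation}
Set
\[
\tilde\xi^{(i)}=\xi^{(i)}-2a_i\xi^{(i)}_2,\qquad
\tilde\eta^{(i)}=\eta^{(i)}-2b_i\eta^{(i)}_2,\qquad
\tilde\theta^{(l)}=\theta^{(l)}-2c_l\theta^{(l)}_2.
\]
In each case we have multiplied the $2$-primary component by an odd integer.
The new element thus lies in $\Omega$, and by Lemma~\ref{lemSigns} the value of $\psi$ is unchanged.
Now \eqref{eqnDouble} reads
\[
\sum_{i=0}^j\bigl(\tilde\xi^{(i)}-\tilde\eta^{(i)}\bigr)+\sum_{l=1}^e\bigl(\tilde\theta^{(l)}-\theta^{(l)}\bigr)=0.
\]
This is a relation among $2(j+1)+2e\leq2d+2$ elements of $\Omega$.
We apply \eqref{eqnPsi}.
Each $\theta^{(l)}$ contributes $\psi(\theta^{(l)})^2=1$, and the claim follows.

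Choose pairs whose vectors form a basis for the span of the vectors of all pairs, and let $\chi:V\to\{\pm1\}$ be a homomorphism that sends each of these vectors to the sign of its pair.
The vector of an arbitrary pair is a sum of distinct basis vectors, possibly none, so the claim shows that $\chi$ sends it to the sign of that pair as well.
Regard $\chi$ as a character of $T$, extend it to $\dual_2$, and translate $B$ so as to divide $\psi(\xi)$ by $\chi(\xi_2)$.
Every pair now has sign $1$.
Since $\chi$ is trivial on $2T$, the conclusion of Lemma~\ref{lemSigns} is preserved.
\end{proof}

The proposition now follows from a second use of the periodic decomposition.

\begin{proof}[Proof of Proposition~\ref{propFinite}]
Translate $B$ as in Lemmas~\ref{lemSigns} and~\ref{lemTwo}, and let
\[
E=\{\xi_{2'} : \xi\in\Omega,\ \psi(\xi)=-1\}.
\]
This set is stable by Lemma~\ref{lemSigns}.
By Lemma~\ref{lemTwo}, an element $\xi$ of $\Omega$ has $\psi(\xi)=-1$ exactly when $\xi_{2'}\in E$.
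Since $\hat f_i-\hat g_i=(1-\psi)\hat f_i$ on $\Omega$, and both transforms vanish elsewhere, we conclude that
\[
f_i-g_i=2P_Ef_i.
\]
By Lemma~\ref{lemDecomp}, the values of $P_Ef_i$ have odd denominators, so the integer $f_i(x)-g_i(x)$ is even.
It also lies in $\{-1,0,1\}$.
Hence $f_i=g_i$ for every $i$.
\end{proof}

\section{Proofs of Theorems~\ref{thmLower}, \ref{thmCrystal}, and~\ref{thmPlane}}\label{secLower}

\subsection{Proof of Theorem~\ref{thmLower}}\label{subsecLower}
In view of Theorem~\ref{thmUpper}, we must find two subsets of $\Z_n^d$ that have the same $(2d+1)$-deck and are not translates.
It suffices to do this in a subgroup.
We superpose $d+1$ layers with different periods, each of which can be shifted separately.
For $d=1$, examples in groups of the same form appear in \cite{KK}.

Let $\ell\geq3$, let $Q_0,\ldots,Q_d$ be nontrivial finite cyclic groups, and let $W$ be a finite abelian group with distinct elements $w_0,\ldots,w_d$.
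Set
\[
G=\Z_\ell^d\times Q_0\times\cdots\times Q_d\times W,
\]
and write its elements as $(e,a_0,\ldots,a_d,w)$.
The group $\Z_n^d$ has a subgroup of this form.
Indeed, if $d=1$, we use four different primes dividing $n$, with $\ell$ odd.
If $d\geq2$, we choose distinct primes $\ell$, $p$, and $q$ dividing $n$, with $\ell$ and $p$ odd, and take $Q_0=\Z_p$, $Q_1=\cdots=Q_d=\Z_q$, and $W=\Z_p^{d-1}$.
Then $|W|\geq3^{d-1}\geq d+1$, as required.

Define linear forms on $\Z_\ell^d$ by
\begin{equation}\label{eqnForms}
\epsilon_i(e)=e_i \quad (1\leq i\leq d), \qquad \epsilon_0(e)=e_1+\cdots+e_d.
\end{equation}
Any $d$ of these $d+1$ forms give a bijection from $\Z_\ell^d$ to itself.
Define $h_i:\Z_\ell\to Q_i$ by $h_i(0)=1$ and $h_i(t)=0$ for $t\neq0$.
For $s=(s_0,\ldots,s_d)\in\Z_\ell^{d+1}$, let
\[
A(s)=\bigcup_{i=0}^d\bigl\{(e,a_0,\ldots,a_d,w_i) : a_i=h_i(\epsilon_i(e)-s_i)\bigr\}.
\]
We call the $i$th set in this union the $i$th \textit{layer}.

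We first show that the $(2d+1)$-deck of $A(s)$ does not depend on $s$.
Fix $v_1,\ldots,v_{2d+1}\in G$ and $w\in W$, and count the points $x=(e,a_0,\ldots,a_d,w)$ for which every $x+v_j$ lies in $A(s)$.
The last coordinate of $x+v_j$ is fixed.
If for some $j$ it is not among the $w_i$, then the count is zero for all $s$.
Otherwise, each index $j$ is assigned to one layer.
The conditions assigned to layer $i$ involve only $a_i$ and $\epsilon_i(e)-s_i$, so the count has the form
\begin{equation}\label{eqnCount}
\sum_{e\in\Z_\ell^d}\ \prod_{i=0}^d M_i\bigl(\epsilon_i(e)-s_i\bigr),
\end{equation}
where $M_i$ gives the number of admissible values of $a_i$, and the function $M_i$ does not depend on $s$.
There are $2d+1$ indices and $d+1$ layers, so some layer $k$ receives at most one index.
Then $M_k$ is constant: it equals $|Q_k|$ if the layer receives no index, and $1$ if it receives one.
The other $d$ forms are independent, so \eqref{eqnCount} equals $M_k\prod_{i\neq k}\sum_t M_i(t)$, which does not involve $s$.

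Next, suppose that $A(s')$ is the translate of $A(s)$ by $(e,b_0,\ldots,b_d,w)$.
The $i$th layer is the only layer that is not invariant under $Q_i$, so the translation takes the $i$th layer to the $i$th layer.
Therefore $w=0$, and
\[
h_i\bigl(t-s_i-\epsilon_i(e)\bigr)+b_i=h_i(t-s_i') \quad\textrm{for all } t\in\Z_\ell.
\]
Each side takes one value exactly once and another value $\ell-1\geq2$ times.
Comparing the positions of the exceptional values gives $s_i'=s_i+\epsilon_i(e)$.
By \eqref{eqnForms}, the residue $s_0-s_1-\cdots-s_d$ is then the same for $s$ and $s'$.
The $\ell$ sets $A(s_0,0,\ldots,0)$ thus have the same $(2d+1)$-deck, and no two of them are translates.
\qed

\subsection{Proof of Theorem~\ref{thmCrystal}}\label{subsecCrystal}
Let $A$ and $B$ be crystals with the same correlations of order $2d+2$, and let $\Lambda$ be a lattice of periods for $A$.
For $v\in\Lambda$, the sets $A_i\cap(A_i-v)$ and $A_i$ have the same density, so the same is true of $B_i\cap(B_i-v)$ and $B_i$.
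The set $B_i\setminus(B_i-v)$ is therefore periodic of density zero, and so it is empty.
As this holds for both $v$ and $-v$, the lattice $\Lambda$ consists of periods for $B$ as well.

Both crystals now define configurations in the torus $\R^d/\Lambda$, and their correlations are the decks of these configurations divided by the covolume of $\Lambda$.
Every finite subgroup of the torus lies in $N^{-1}\Lambda/\Lambda\cong\Z_N^d$ for some $N$, and so is generated by $d$ elements.
The first statement follows from Theorem~\ref{thmUpper}.
For the second, embed $\Z_{210}^d$ in $\R^d/\Z^d$, and lift two of the sets from Section~\ref{subsecLower} to $\R^d$.
\qed

\subsection{Proof of Theorem~\ref{thmPlane}}\label{subsecPlane}
As in \cite{PRS}, we reduce the problem to one about rotations of a circle.
We use three points to locate a center, and four more to apply Theorem~\ref{thmUpper}.
Identify the plane with $\mathbb{C}$, and assume that $A$ is nonempty.
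By grouping tuples according to their underlying sets, we see from the hypothesis that
\begin{equation}\label{eqnInvariant}
\sum_{x\in A^k}F(x)=\sum_{x\in B^k}F(x)
\end{equation}
whenever $k\leq7$ and $F$ is a function of $k$ points that is invariant under rigid motions.

A nonempty finite set lies in a unique closed disk of least radius, and we call this radius the \textit{radius} of the set.
By Helly's theorem, it is the largest radius of a triple of its points, with repetition allowed.
By \eqref{eqnInvariant}, the sets $A$ and $B$ therefore have the same radius $R$, and the same number $N\geq1$ of ordered triples of radius $R$.
Translate each set so that its smallest disk is centered at $0$.
By uniqueness, the smallest disk of any triple of radius $R$ in $A$ or in $B$ is also centered at $0$.

Fix $p_1,\ldots,p_4\in\mathbb{C}$.
Define $F(y_1,y_2,y_3,x_1,\ldots,x_4)$ to be $1$ if the triple $(y_1,y_2,y_3)$ has radius $R$ and there exists $\zeta$ of modulus $1$ with $x_j-c=\zeta p_j$ for each $j$, where $c$ is the center of the smallest disk of the triple.
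Otherwise, let $F$ be $0$.
This function is invariant under rigid motions.
Applying \eqref{eqnInvariant} and dividing by $N$, we find that $A^4$ and $B^4$ contain equally many tuples of the form $(\zeta p_1,\ldots,\zeta p_4)$.

Taking every $p_j=0$ shows that $0\in A$ if and only if $0\in B$.
Now let $\rho_1,\ldots,\rho_m$ be the nonzero absolute values of the points of $A\cup B$, and let
\[
A_i=\{t\in\R/\Z : \rho_ie^{2\pi\sqrt{-1}\,t}\in A\},
\]
with $B_i$ defined in the same way.
Taking $p_j=\rho_{i_j}e^{2\pi\sqrt{-1}\,v_j}$ shows that $(A_1,\ldots,A_m)$ and $(B_1,\ldots,B_m)$ have the same $4$-deck.
The finite subgroups of $\R/\Z$ are cyclic, so by Theorem~\ref{thmUpper} these configurations are translates.
Thus a rotation about $0$ carries $A$ to $B$.
\qed

\section{Constructing necklaces and multisets with equal decks}\label{secExamples}

The construction of Section~\ref{subsecLower} is easy to display when $d=1$.
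Take $\ell=3$, $Q_0=\Z_2$, $Q_1=\Z_5$, and $W=\Z_7$, with $w_0=0$ and $w_1=1$, so that $G=\Z_{210}$.
The set $A(s_0,0)$ consists of the $15$ multiples $x$ of $7$ for which
\[
x\textrm{ is odd} \iff x\equiv s_0 \pmod 3,
\]
together with the $6$ residues $x\equiv1\pmod7$ that are congruent to $1$ modulo $5$ if $3\mid x$, and to $0$ modulo $5$ otherwise.
The three choices of $s_0$ give three different necklaces of length $210$ with the same $3$-deck.
In any dimension $d\geq2$, we obtain sets with the same $(2d+1)$-deck already in $\Z_{30}^d$.

The last step in the proof of Proposition~\ref{propFinite} used that a difference of two indicator functions cannot equal $\pm2$.
A variation of the construction shows that this cannot be avoided.
The $k$-deck of a multiset with multiplicity function $F$ is the function $\sum_xF(x+v_1)\cdots F(x+v_k)$ of $(v_1,\ldots,v_k)$.
The greater difficulty of reconstructing multisets is known from \cite{GM,Pebody04}; the point of the following example is that multiplicity $2$ is enough to cause it.

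\begin{prop}\label{propMulti}
For each $d\geq1$, there is a finite abelian group generated by $d$ elements containing two multisets, with all multiplicities at most $2$, that have the same $k$-deck for every $k\leq3d+2$ and are not translates.
\end{prop}

\begin{proof}
Let $q_0,\ldots,q_d$, and $q$ be distinct odd primes with $q>d$, and let
\[
G=\Z_2^d\times\Z_{q_0}\times\cdots\times\Z_{q_d}\times\Z_q.
\]
Define the forms $\epsilon_i$ on $\Z_2^d$ by \eqref{eqnForms}, and let $h_i=1_{\{0\}}-1_{\{1\}}$ on $\Z_{q_i}$.
For $s\in\Z_2^{d+1}$, set
\[
F_s(e,a_0,\ldots,a_d,w)=
\begin{cases}
1+(-1)^{\epsilon_i(e)+s_i}h_i(a_i), & w=i\in\{0,\ldots,d\},\\
1, & \textrm{otherwise}.
\end{cases}
\]
Fix $v_1,\ldots,v_k$ and the last coordinate $w$ of $x$, and expand $\prod_jF_s(x+v_j)$.
Consider a term that has $n_i$ factors involving $h_i$, for each $i$.
It depends on $s$ only through $(-1)^{\sum n_is_i}$.
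Its sum over $e$ vanishes unless all the $n_i$ have the same parity.
If they are all odd, then $\sum n_i\leq3d+2$ forces some $n_i$ to equal $1$, and the sum over $a_i$ vanishes because $h_i$ has sum zero.
If they are all even, then the term does not depend on $s$.
The decks of order at most $3d+2$ are thus the same for every $s$.

Suppose that $F_{s'}$ is the translate of $F_s$ by $(e,b_0,\ldots,b_d,w)$.
Since $F_s$ depends on $a_i$ only where the last coordinate is $i$, we have $w=0$, and
\[
h_i(a-b_i)=(-1)^{\epsilon_i(e)+s_i+s_i'}h_i(a) \quad\textrm{for all } a.
\]
Iterating this $q_i$ times shows that the sign is $+1$.
Since $\sum_i\epsilon_i(e)=0$ in $\Z_2$, it follows that $\sum s_i=\sum s_i'$.
Hence $s=(0,\ldots,0)$ and $s'=(1,0,\ldots,0)$ give the required multisets.
\end{proof}

In three dimensions, then, correlations of order $8$ determine every crystal, but those of order $11$ fail to determine some periodic densities that take only the values $0$, $1$, and $2$.

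\begin{thebibliography}{99}

\bibitem{ACKR}
N.~Alon, Y.~Caro, I.~Krasikov, and Y.~Roditty, \emph{Combinatorial reconstruction problems}, J. Combin. Theory Ser. B \textbf{47} (1989), 153--161.

\bibitem{deBruijn}
N.~G. de~Bruijn, \emph{On the factorization of cyclic groups}, Indag. Math. \textbf{15} (1953), 370--377.

\bibitem{GM}
F.~A. Gr\"unbaum and C.~C. Moore, \emph{The use of higher-order invariants in the determination of generalized Patterson cyclotomic sets}, Acta Cryst. Sect. A \textbf{51} (1995), 310--323.

\bibitem{HM}
K.~G. Hare and M.~J. Mossinghoff, \emph{Sporadic Reinhardt polygons}, Discrete Comput. Geom. \textbf{49} (2013), 540--557; arXiv:1203.4107.

\bibitem{KK}
T.~Keleti and M.~N. Kolountzakis, \emph{On the determination of sets by their triple correlation in finite cyclic groups}, Online J. Anal. Comb. \textbf{1} (2006).

\bibitem{Patterson}
A.~L. Patterson, \emph{Ambiguities in the X-ray analysis of crystal structures}, Phys. Rev. \textbf{65} (1944), 195--201.

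\bibitem{Pebody04}
L.~Pebody, \emph{The reconstructibility of finite abelian groups}, Combin. Probab. Comput. \textbf{13} (2004), 867--892.

\bibitem{Pebody07}
L.~Pebody, \emph{Reconstructing odd necklaces}, Combin. Probab. Comput. \textbf{16} (2007), 503--514.

\bibitem{PRS}
L.~Pebody, A.~J. Radcliffe, and A.~D. Scott, \emph{Finite subsets of the plane are $18$-reconstructible}, SIAM J. Discrete Math. \textbf{16} (2003), 262--275.

\bibitem{RS}
A.~J. Radcliffe and A.~D. Scott, \emph{Reconstructing subsets of $\Z_n$}, J. Combin. Theory Ser. A \textbf{83} (1998), 169--187.

\end{thebibliography}

\end{document}
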